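# A short proof of the Lastra–Malek–Sanz theorem on $q$-asymptotics, with the optimal Gevrey factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lastra, Malek and Sanz constructed holomorphic solutions of a family of $q$-difference-differential equations with Fuchsian and irregular singularities. They proved a $q$-Gevrey expansion in which small divisors produce an extra factor $\Gamma(\kappa(n+1))$. We give a short elementary proof, based on one identity for the theta kernel, one induction, and Cauchy's inequality. It uses fewer hypotheses, gives a global solution, and improves the extra factor to $\Gamma(1+\kappa n/2)$. We also show that $\kappa/2$ is optimal.

## 1. Introduction

### 1.1. The problem

Fix $q\in\mathbb C$ with $Q=|q|>1$, and integers $S,r_2\ge1$ and $r_1\ge0$. Put $\kappa=r_1/r_2$. For $0\le k<S$, fix integers $m_{0,k},m_{1,k}\ge0$ and a polynomial $b_k(z)=\sum_{s\in I_k}b_{ks}z^s$, with $I_k$ finite. Write $\sigma_qX(t,z)=X(qt,z)$. We consider

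$$
\big((z\partial_z+1)^{r_1}(t\sigma_q)^{r_2}+1\big)\partial_z^SX(t,z)=\sum_{k=0}^{S-1}b_k(z)\,(t\sigma_q)^{m_{0,k}}(\partial_z^kX)(t,zq^{-m_{1,k}}), \tag{1}
$$

with formal initial data $\partial_z^jX(t,0)=\hat X_j(t)\in\mathbb C[[t]]$ for $0\le j<S$.

The formal $q$-Borel transform $\hat{\mathcal B}:t^m\mapsto q^{-\binom m2}\tau^m$ is bijective and turns $t\sigma_q$ into multiplication by $\tau$. Replace $t\sigma_q$ by $\tau$ in (1), substitute $W(\tau,z)=\sum_{h\ge0}w_h(\tau)z^h$, and compare coefficients of $z^{h-S}$. The equation becomes

$$
\big(1+(h-S+1)^{r_1}\tau^{r_2}\big)w_h=\sum_{k=0}^{S-1}\ \sum_{\substack{s\in I_k\\ s\le h-S}}b_{ks}\,\frac{(h-d)^{\underline k}}{h^{\underline S}}\,\tau^{m_{0,k}}q^{-m_{1,k}(h-S-s)}\,w_{h-d}\qquad(h\ge S). \tag{2}
$$

Here $d=d_{ks}=s+S-k\ge1$ and $x^{\underline k}=x(x-1)\cdots(x-k+1)$. The initial values are $w_j=W_j/j!$, where $W_j=\hat{\mathcal B}\hat X_j$.

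The recursion determines formal series $w_h=\sum_m a_{m,h}\tau^m$. Hence the Cauchy problem has the unique formal solution

$$
\hat X(t,z)=\sum_{m\ge0}f_m(z)t^m,\qquad f_m(z)=q^{\binom m2}\sum_{h\ge0}a_{m,h}z^h .
$$

When $r_1\ge1$, the zeros of the divisors on the left of (2) accumulate at $\tau=0$. This is the small divisor problem.

Fix $\lambda\in\mathbb C^*$. Put $\tau_l=\lambda q^l$ and $\Lambda=\{\tau_l:l\in\mathbb Z\}$, and for $\delta>0$ let

$$
\Omega=\mathbb C^*\setminus(-\Lambda),\qquad \mathcal R_\delta=\{t\in\mathbb C^*:\ |1+\tau_l/t|>\delta\ \text{ for all } l\in\mathbb Z\}.
$$

The discrete $q$-Laplace transform of Zhang and Ramis–Zhang [3, 4] is

$$
\mathcal L\phi(t)=\sum_{l\in\mathbb Z}\frac{\phi(\tau_l)}{\Theta(\tau_l/t)},\qquad \Theta(x)=\sum_{m\in\mathbb Z}q^{-m(m-1)/2}x^m .
$$

By Jacobi's triple product [9, §1.6], the zeros of $\Theta$ in $\mathbb C^*$ are exactly the points of $-q^{\mathbb Z}$. This is the only fact beyond elementary analysis that we quote.

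### 1.2. Previous results

The main theorem of Lastra, Malek and Sanz [1, Theorem 5] is the following; its hypotheses are recalled in Section 3. For a certain $r_0>0$, the function

$$
X(t,z)=\sum_{h\ge0}\mathcal Lw_h(t)\,z^h \tag{3}
$$

is holomorphic for $t\in\mathcal R_\delta$, $|t|<r_0$, $z\in\mathbb C$, and solves the Cauchy problem. Moreover, for each $R>0$ there are $C,D>0$ such that, for these $t$, for $|z|<R$ and for $n\ge1$,

$$
\Big|X(t,z)-\sum_{m<n}f_m(z)t^m\Big|\le CD^n\,\Gamma\big(\kappa(n+1)\big)\,Q^{\binom n2}|t|^n . \tag{4}
$$

The Gamma factor is omitted when $r_1=0$.

The companion paper [2] treats the same kind of problem by $q$-Borel–Laplace methods. Tahara and Yamazawa [6, 7] and Tahara [8] later proved summability theorems for a different class of equations. There the Borel transform converges in a fixed neighbourhood of the origin, which can fail for (1), as Section 4 shows. I know of no proof of the theorem simpler than that of [1], and of no earlier improvement of (4).

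### 1.3. What is new

We use three hypotheses.

* **(H1)** $2m_{0,k}\le d_{ks}\le m_{1,k}$ for all $k$ and all $s\in I_k$.
* **(H2)** There is $c>0$ such that $|1+\nu^{r_1}\tau^{r_2}|\ge c$ for all integers $\nu\ge1$ and all $\tau\in\Lambda$.
* **(H3)** For $j<S$, the series $W_j$ converges on a disc $|\tau|<\rho$. Its sum is extended to a function on the union of this disc and $\Lambda$, and for some $K>0$ we have $|W_j(\tau_l)|\le K^lQ^{l^2/4}$ for all $l\ge1$.

Under these hypotheses, (2) defines every $w_h$ on $\Lambda$.

**Theorem.** *Assume* (H1)–(H3).

**(a)** *The series* (3) *defines a holomorphic function on $\Omega\times\mathbb C$, and every $f_m$ is entire.*

**(b)** *$X$ solves* (1) *on $\Omega\times\mathbb C$, and $\partial_z^jX(t,0)=\mathcal LW_j(t)$ for $0\le j<S$.*

**(c)** *For all $\delta,r_0,R>0$ there are $C,D>0$ such that*

$$
\Big|X(t,z)-\sum_{m<n}f_m(z)t^m\Big|\le CD^n\,\Gamma\Big(1+\frac{\kappa n}2\Big)\,Q^{\binom n2}|t|^n \tag{5}
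$$

*whenever $n\ge1$, $t\in\mathcal R_\delta$, $|t|\le r_0$ and $|z|\le R$.*

As in [1], the initial values of $X$ are the $q$-Borel–Laplace sums of the possibly divergent series $\hat X_j$. By (5) and Cauchy's inequality in $z$, they are asymptotic to the $\hat X_j$.

The Theorem contains [1, Theorem 5], as we check in Section 3. It also removes Assumption (B) of [1], allows any radius $r_0$, and halves the Gevrey exponent. Section 4 shows that the new exponent is optimal.

The main contribution is the proof. The proof in [1] passes through nine lemmas, three propositions and four auxiliary theorems. Three observations make these unnecessary.

1. The kernels $1/\Theta(\tau_l/t)$ are eigenfunctions of $t\sigma_q$ that sum to $1$, and the sum of their moduli is $q$-periodic. Compactness then bounds all their absolute moments at once. The quantitative lower bound for $\Theta$ that [1] takes from [5] is not needed.
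2. In (2), $\tau$ is only a parameter. One pointwise induction therefore controls $w_h$ both on $\Lambda$ and near $0$. It replaces the two auxiliary Cauchy problems of [1], their two families of Banach spaces, and the estimates for all derivatives of $w_h$.
3. The terms with $l\ge1$ contribute an entire function divided by $\Theta(\lambda/t)$, which is asymptotically negligible. Once they are removed, a single Taylor inequality holds on the whole of $\Lambda$. So the Laplace sum need not be cut at an index depending on $h$.

The construction (3), the shrinking discs and the shape of the weight in Lemma 2 come from [1]. The formula for $\mathcal L(\tau^n)$ is in [3]. Transforming a global bound for a Taylor remainder is the classical method of Watson's lemma; for a version with another $q$-kernel, see [8, Proposition 3.1].

## 2. Proof of the Theorem

Replacing $\lambda$ by $\lambda q^{-N}$ changes none of $\Lambda$, $\mathcal R_\delta$, $\mathcal L$, and it preserves the hypotheses after enlarging $K$. So we may assume that $|\lambda|<\min(\rho,1/2)$. We may also assume that $c\le1/2$.

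### 2.1. The kernel

Put $e_l(t)=1/\Theta(\tau_l/t)$. These functions are holomorphic on $\Omega$, and $\mathcal L\phi=\sum_l\phi(\tau_l)e_l$. Shifting the index in the series for $\Theta$ gives $\Theta(qx)=qx\,\Theta(x)$. Therefore

$$
e_l(t)=q^{-l(l+1)/2}(t/\lambda)^l\,e_0(t),\qquad \sigma_qe_l=e_{l-1},\qquad t\sigma_qe_l=\tau_le_l . \tag{6}
$$

In particular, $\sum_l|e_l|$ converges locally uniformly on $\Omega$.

**Lemma 1.** *For each $\delta>0$ there is $M$ such that, for all $n\ge0$ and $t\in\mathcal R_\delta$,*

$$
\sum_{l\in\mathbb Z}\tau_l^ne_l(t)=q^{\binom n2}t^n,\qquad \sum_{l\in\mathbb Z}|\tau_l^ne_l(t)|\le MQ^{\binom n2}|t|^n .
$$

*Proof.* By (6), $\tau_l^ne_l=(t\sigma_q)^ne_l=q^{\binom n2}t^ne_{l-n}$. So it suffices to treat $n=0$.

The first formula in (6) gives $\sum_le_l(t)=\Theta(\lambda/t)e_0(t)=1$. The function $\sum_l|e_l|$ is continuous on $\Omega$ and invariant under $t\mapsto qt$. It is bounded on $\mathcal R_\delta$, because a power of $q$ moves any point of $\mathcal R_\delta$ into the compact set

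$$
\{t:\ 1\le|t|\le Q,\ \ |1+\tau_l/t|\ge\delta\text{ for all }l\}\subset\Omega.\qquad\square
$$

### 2.2. The induction

Put

$$
\rho_h=|\lambda|(h+1)^{-\kappa},\qquad U_h=\Lambda\cup\{|\tau|\le\rho_h\},\qquad g(\tau)=\max_{j<S}|W_j(\tau)| .
$$

The sets $U_h$ decrease with $h$. On $U_h$, the divisor in (2) has modulus at least $c$. On $\Lambda$ this is (H2), and on the disc it follows from $(h+1)^{r_1}|\tau|^{r_2}\le1/2$. Thus (2) defines $w_h$ on $U_h$. This function is holomorphic near the disc $|\tau|\le\rho_h$, with Taylor coefficients $a_{m,h}$.

**Lemma 2.** *There is $A\geq 1$ such that, for all $h\ge0$ and $\tau\in U_h$,*

$$
|w_h(\tau)|\le g(\tau)\,\max(1,|\tau|)^{h/2}\,A^hQ^{-h^2/2}.
$$

*Proof.* Put $u=\max(1,|\tau|)$, $\ \beta_{ks}=c^{-1}|b_{ks}|Q^{m_{1,k}(S+s)}$ and $A=Q^S+\sum_{k,s}\beta_{ks}$. For $h<S$ the bound holds because $A^hQ^{-h^2/2}\ge1$.

Let $h\ge S$. The ratio of falling factorials in (2) lies in $[0,1]$, since $k<S$ and $k\le h-d\le h$. By (H1) and induction,

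$$
|w_h(\tau)|\le\sum_{k,s}\beta_{ks}\,u^{d/2}Q^{-dh}\,|w_{h-d}(\tau)|\le g(\tau)\,u^{h/2}\sum_{k,s}\beta_{ks}A^{h-d}\,Q^{-dh-(h-d)^2/2},
$$

where the sums have the same range as in (2). Since $dh+(h-d)^2/2\ge h^2/2$ and $\sum\beta_{ks}A^{h-d}\le A^h$, the bound follows. $\square$

Choose $G\ge1$ with $g\le G$ on $|\tau|\le|\lambda|$, and put $\mu_h=GA^hQ^{-h^2/2}$. Lemma 2, (H3) and Cauchy's inequality give

$$
|w_h(\tau_l)|\le\mu_h\quad(l\le0),\qquad |w_h(\tau_l)|\le\mu_hK^lQ^{l^2/4+lh/2}\quad(l\ge1),\qquad |a_{m,h}|\le\mu_h\rho_h^{-m}. \tag{7}
$$

### 2.3. Proof of (a) and (b)

The last bound in (7) shows that each $f_m$ is entire.

Let $w_h^-$ be the function on $\Lambda$ that equals $w_h$ at $\tau_l$ for $l\le0$ and vanishes at $\tau_l$ for $l\ge1$. By (6), the double series $X=\sum_{h,l}w_h(\tau_l)e_l(t)z^h$ splits as

$$
X=\sum_{h\ge0}\mathcal Lw_h^-(t)\,z^h+e_0(t)E(t,z),\qquad E(t,z)=\sum_{l\ge1,\ h\ge0}w_h(\tau_l)\,q^{-l(l+1)/2}(t/\lambda)^lz^h . \tag{8}
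$$

By (7), the first part is majorized by $\big(\sum_h\mu_h|z|^h\big)\big(\sum_l|e_l(t)|\big)$. The coefficient of $(t/\lambda)^lz^h$ in $E$ has modulus at most

$$
GK^lA^h\,Q^{-h^2/2+l^2/4+lh/2-l^2/2}=GK^lA^h\,Q^{-((l-h)^2+h^2)/4}.
$$

The form $(l-h)^2+h^2$ is positive definite, so $E$ is entire on $\mathbb C^2$. Thus the double series converges absolutely and locally uniformly on $\Omega\times\mathbb C$. This proves (a).

Summing first over $h$ gives $X=\sum_lW(\tau_l,z)e_l(t)$. Each term solves (1), by (2) and the relation $t\sigma_qe_l=\tau_le_l$. Since $q\Omega=\Omega$ and the convergence is locally uniform, the sum solves (1) too. The initial values are read off from (3). This proves (b).

### 2.4. Proof of (c)

Fix $n\ge1$. We claim that

$$
\Big|w_h^-(\tau)-\sum_{m<n}a_{m,h}\tau^m\Big|\le3\mu_h\Big(\frac{2|\tau|}{\rho_h}\Big)^n\qquad\text{for every }\tau\in\Lambda. \tag{9}
$$

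Put $x=2|\tau|/\rho_h$. By (7), $|a_{m,h}\tau^m|\le\mu_h2^{-m}x^m$.

* If $x\le1$, then $|\tau|<\rho_h\le|\lambda|$. The difference in (9) is then $\sum_{m\ge n}a_{m,h}\tau^m$, which has modulus at most $2\mu_hx^n$.
* If $x>1$, then $|w_h^-(\tau)|\le\mu_h\le\mu_hx^n$, and the polynomial has modulus at most $2\mu_hx^n$.

This proves (9).

Now let $t\in\mathcal R_\delta$. Lemma 1 and (9) give

$$
\Big|\mathcal Lw_h^-(t)-\sum_{m<n}a_{m,h}q^{\binom m2}t^m\Big|\le3M\mu_h(2/\rho_h)^n\,Q^{\binom n2}|t|^n .
$$

The term $l=0$ in the inequality of Lemma 1 gives $|e_0(t)|\le M|\lambda|^{-n}Q^{\binom n2}|t|^n$. Inserting both bounds in (8), we obtain for $|z|\le R$

$$
\Big|X(t,z)-\sum_{m<n}f_m(z)t^m\Big|\le M\Big(\frac2{|\lambda|}\Big)^nQ^{\binom n2}|t|^n\,\Big(|E(t,z)|+3\sum_{h\ge0}\mu_hR^h(h+1)^{\kappa n}\Big).
$$

The function $E$ is bounded for $|t|\le r_0$, $|z|\le R$, and the sum over $h$ is at least $\mu_0\ge1$. So it remains only to bound that sum.

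For $y>0$ and $a\ge0$ we have

$$
\Gamma(1+a)\ge\int_y^\infty v^a\exp(-v)\,dv\ge y^a\exp(-y).
$$

Take $a=\kappa n/2$ and $y=\eta(h+1)^2$, where $\eta=\frac14\log Q$. Then

$$
\sum_{h\ge0}\mu_hR^h(h+1)^{\kappa n}\le\eta^{-\kappa n/2}\,\Gamma\Big(1+\frac{\kappa n}2\Big)\,G\sum_{h\ge0}(AR)^hQ^{(h+1)^2/4-h^2/2}.
$$

The last series converges and does not depend on $n$. This proves (5) and completes the proof of the Theorem. $\blacksquare$

## 3. The theorem of Lastra, Malek and Sanz follows

The hypotheses of [1, Theorem 5] imply ours, as follows.

**(H1)** is Assumption (A) of [1].

**(H2).** In [1], $\arg q=2\pi/(br_2)$ for an integer $b\ge1$, and $\lambda$ lies in a bounded open set $V\subset\mathbb C^*$. For some $\varepsilon\in(0,\pi/2)$, the set $\{x^{r_2}:x\in V\}$ avoids the sectors of opening $2\varepsilon$ bisected by the directions $-\pi+2\pi p/b$, $0\le p<b$. The union of these sectors is invariant under multiplication by $q^{\pm r_2}$ and by positive numbers. Hence $\nu^{r_1}\tau_l^{r_2}$ avoids the sector around the negative real axis. This gives (H2) with $c=\sin\varepsilon$.

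**(H3).** In [1], each $W_j$ with $j<S$ is holomorphic on the union of $Vq^{\mathbb Z}$ and a disc about $0$. For some constants $K_0,T_{0,j}>0$ it satisfies

$$
\sup_{x\in V}|W_j(xq^l)|\le K_0\,Q^{l^2/4}\,T_{0,j}^{-l}\,(1+l^2)^{-1}\qquad(l\ge0).
$$

This gives (H3).

The other hypotheses of [1] are not needed. They are bounds for negative $l$, bounds on the derivatives of the $W_j$, and the compatibility condition (B) on the $T_{0,j}$.

The functions $W_h$ of [1] are defined by the same recursion as ours, with $W_h=h!\,w_h$. The coefficients $f_{m,h}$ of [1] satisfy $\sum_hf_{m,h}z^h/h!=f_m(z)$. So the function $X$ and the partial sums are the same in both papers.

Parts (a) and (b) give the first two assertions of [1, Theorem 5], whatever the value of $r_0$. If $r_1=0$, then (5) is exactly the third assertion. If $r_1\ge1$ and $n\ge2/\kappa$, then

$$
2\le1+\kappa n/2\le\kappa(n+1).
$$

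Since $\Gamma$ increases on $[2,\infty)$, (5) implies (4) for these $n$. The finitely many remaining $n$ are covered by enlarging $C$.

## 4. The exponent $\kappa/2$ is optimal

This section is not used above. Let $r_1\ge1$, let $q$ and $\lambda$ satisfy (H2), and consider

$$
\big((z\partial_z+1)^{r_1}(t\sigma_q)^{r_2}+1\big)\partial_zX(t,z)=z\,t\,X(qt,zq^{-2}),\qquad \hat X_0=1. \tag{10}
$$

Here $S=1$, $b_0(z)=z$, $m_{0,0}=1$, $m_{1,0}=d=2$ and $W_0=1$. So (H1) and (H3) hold.

**Proposition.** *Let $\gamma\ge0$. Suppose that the solution of* (10) *satisfies* (5) *with $\Gamma(1+\gamma n)$ in place of $\Gamma(1+\kappa n/2)$, for $R=1$, some $r_0>0$, and some $\delta>0$ with $\mathcal R_\delta\ne\emptyset$. Then $\gamma\ge\kappa/2$.*

*Proof.* The set $\mathcal R_\delta$ is invariant under $t\mapsto t/q$, so it accumulates at $0$. Subtract the remainders of orders $n$ and $n+1$, divide by $t^n$, and let $t\to0$ in $\mathcal R_\delta$. This gives $|f_n(z)|\le CD^n\Gamma(1+\gamma n)Q^{\binom n2}$ for $|z|\le1$. By Cauchy's inequality,

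$$
|a_{n,h}|\le CD^n\,\Gamma(1+\gamma n)\qquad(n\ge1,\ h\ge0). \tag{11}
$$

For (10), the recursion (2) reads $h(1+h^{r_1}\tau^{r_2})w_h=\tau q^{-2(h-2)}w_{h-2}$ for $h\ge2$. Hence

$$
w_{2p}(\tau)=\frac{q^{-2p(p-1)}\,\tau^p}{2^p\,p!}\prod_{\nu=1}^p\frac1{1+(2\nu)^{r_1}\tau^{r_2}}\qquad(p\ge1).
$$

Each factor in the product is a power series in $-\tau^{r_2}$ with positive coefficients. So the coefficient of $(-\tau^{r_2})^N$ in the product is at least $(2p)^{r_1N}$. Take $N=p^2$ and $n=p+r_2p^2$. As $p\to\infty$,

$$
\log|a_{n,2p}|\ge r_1p^2\log p-O(p^2)=\frac\kappa2\,n\log n-O(n).
$$

Comparing this with (11) by Stirling's formula gives $\gamma\ge\kappa/2$. $\square$

Since $2p\le n$, the same lower bound shows that the Borel transform $\sum_{n,h}a_{n,h}\tau^nz^h$ converges in no neighbourhood of the origin.
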